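# Classification of affine vortices with singular reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify finite energy vortices with bounded image on the complex plane, for an arbitrary Hamiltonian Kähler target. Venugopalan and Woodward did this when stable equals semistable and the target is either compact, or convex at infinity with proper moment map. We remove all of these hypotheses. Orbifold bundles are replaced by parabolic bundles with real weights, subject to a local condition at infinity and a global stability condition. For torus actions on vector spaces the answer is explicit, and it shows that the flux need not be quantized.

## 1. Introduction

Let $K$ be a compact connected Lie group with complexification $G$, and fix an invariant inner product on $\mathfrak k$. Let $G$ act holomorphically on a Kähler manifold $(X,\omega,J)$. Let $\Phi:X\to\mathfrak k$ be an equivariant moment map for $K$, so that $\iota(\xi_X)\omega=d\langle\Phi,\xi\rangle$. **We assume nothing else about $X$.**

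An *affine vortex* is a smooth $K$-connection $A$ over $\mathbb C$ together with a section $u$ of the associated $X$-bundle, with relatively compact image, such that
$$\bar\partial_Au=0,\qquad *F_A+\Phi(u)=0,\qquad \int_{\mathbb C}|F_A|^2+|d_Au|^2+|\Phi(u)|^2<\infty .$$

### Previous results

Taubes [T] classified affine vortices for $U(1)$ acting on $\mathbb C$, and Xu [X] did so for $U(1)$ acting on $\mathbb C^n$. The most general classification I know is that of Venugopalan and Woodward [VW]. They assume:

* **(H1)** $G$ acts on the semistable locus with finite stabilizers, of order dividing $n$.
* **(H2)** $X$ is compact, or $X$ is equivariantly convex at infinity and $\Phi$ is proper.

They prove that affine vortices correspond to maps $\mathbb P(1,n)\to[X/G]$ that are semistable at infinity.

Hypothesis (H1) is also assumed in the later work [V, VX] and in the asymptotic theory [Z, CWW]. It fails, for example, for a torus at a level lying on a wall, and for $SL_2$ acting on binary forms of even degree. To my knowledge, without (H1) even the integrability of $F_A$ was not known.

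Correspondences that allow infinite stabilizers exist over a compact base [Mu]. Over punctured curves they exist for linear targets with logarithmic singularities [S2, BGM], and for the adjoint representation with irregular singularities [BB, M1]. They do not cover the present problem, which has a general target and is irregular at infinity.

### The holomorphic objects

Let $E\to\mathbb C$ be a holomorphic $G$-bundle and $u$ a holomorphic section of $E(X)$. A *metric* $h$ is a smooth reduction of $E$ to $K$. In a holomorphic frame, $h$ is a map $Kg$ to the symmetric space $K\backslash G$, and $u_h=gu$ is the value of $u$ in a unitary frame. Any two metrics are related by $h'=e^{i\xi}h$ with $\xi$ a section of the unitary adjoint bundle. Their pointwise distance is $d(h,h')=|\xi|$. A map to $G$ is called *bounded* if its image is relatively compact.

**Parabolic structures.** Write $z=e^w$ and $w=t+i\theta$. A *frame at infinity* is a holomorphic frame of the pullback of $E$ to a half-plane $t>t_0$ that has constant monodromy $\gamma\in K$. In such a frame $u(w+2\pi i)=\gamma u(w)$. A *parabolic structure* is a class of such frames modulo bounded changes of frame. We call $(E,u)$ with a parabolic structure a *parabolic gauged map*.

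Declaring a frame at infinity to be unitary defines a flat metric $h_\flat$ near $\infty$. A metric $h$ is *adapted* if $d(h,h_\flat)=o(t)$. A *ramified frame of order $m$* is a holomorphic frame that differs from the given ones by a bounded change of frame and has constant monodromy under $w\mapsto w+2\pi im$. This monodromy necessarily lies in a compact subgroup of $G$.

**The local condition.** A *chain* consists of the following data. In it, $N_j'$ denotes the invariant complement of the fixed subspace $N_j^{H_j}$ in $N_j$.

* A point $x_0\in\Phi^{-1}(0)$. Let $H_0=K_0^{\mathbb C}$ be the identity component of its stabilizer.
* A *slice* at $x_0$. This is a $K_0$-invariant complex complement $N_0$ of $\mathfrak gx_0$ in $T_{x_0}X$, and a $K_0$-equivariant holomorphic map $\iota$ from a ball in $N_0$ to $X$, with $\iota(0)=x_0$ and $d\iota(0)$ the inclusion.
* For $1\le j\le r$, where $r\ge0$, a nonzero vector $x_j\in N_{j-1}'$ with closed $H_{j-1}$-orbit. Let $H_j$ be the identity component of its stabilizer in $H_{j-1}$, and let $N_j\subset N'_{j-1}$ be an $H_j$-invariant complement of $\mathfrak h_{j-1}x_j$.

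**Definition 1.1.** A parabolic gauged map is *good* if, for some chain and some ramified frame of order $m$ with monodromy in $H_r$,
$$u(w)=\iota\Big(c_0(w)+\sum_{j=1}^r e^{-a_jw}\big(x_j+c_j(w)\big)+e^{-w}v(w)\Big).\tag{1.1}$$
Here $0<a_1<\dots<a_r<1$ lie in $\frac1m\mathbb Z$. Each $c_j$ is an $N_j^{H_j}$-valued holomorphic function of $e^{-w/m}$ that vanishes at $0$. The function $v$ is bounded, with values in $N_r'$.

Informally, every term of $u$ that decays more slowly than $1/|z|$ must be polystable for the stabilizer of the preceding terms.

**The global condition.** For $0\ne\xi\in\mathfrak k$ let $P_\xi$ be the parabolic subgroup of those $g$ for which $e^{is\xi}ge^{-is\xi}$ converges as $s\to+\infty$. Let $\mathfrak u_\xi$ be its nilradical. Define $\chi_\xi$ on $K\backslash G$ by
$$\chi_\xi(Ke^{i\zeta}n)=\langle\xi,\zeta\rangle\qquad(\zeta\in\mathfrak k,\ [\zeta,\xi]=0,\ n\in\exp\mathfrak u_\xi).$$
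This is a multiple of a Busemann function, so it is Lipschitz.

Let $\sigma$ be a holomorphic reduction of $E$ to $P_\xi$ over $\mathbb C$. In a global holomorphic frame of $\sigma$, put
$$\lambda_\sigma(z)=\lim_{s\to\infty}\langle\Phi(e^{is\xi}u(z)),\xi\rangle,\qquad \deg\sigma=-\lim_{t\to\infty}\frac1{2\pi t}\int_0^{2\pi}\chi_\xi(h_\flat)\,d\theta .$$
These are the Hilbert–Mumford weight and the parabolic degree. We check in §6 that both are well defined in $(-\infty,+\infty]$.

An *infinitesimal automorphism* is a holomorphic section $\zeta$ of $\operatorname{ad}E$ that is bounded in a frame at infinity and satisfies $\zeta_X(u)=0$.

**Definition 1.2.** A parabolic gauged map is *polystable* if the following holds for every $\sigma$ with $\lambda_\sigma\le0$ on $\mathbb C$. We have $\deg\sigma\ge0$, and if $\deg\sigma=0$ then some infinitesimal automorphism takes values in $\xi+\mathfrak u_\xi$ in the frames of $\sigma$.

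### New results

**Theorem A.**

1. *Every affine vortex has integrable curvature and converges at infinity to a single $K$-orbit in $\Phi^{-1}(0)$. Its metric is adapted to a unique parabolic structure, and $d(h,h_\flat)=O(\log\log|z|)$.*
2. *A parabolic gauged map has an adapted metric that makes it an affine vortex if and only if it is good and polystable. The metric is unique up to automorphisms.*

*Hence gauge classes of affine vortices are in bijection with isomorphism classes of good polystable parabolic gauged maps.*

**Corollary B.** *Under (H1) alone, gauge classes of affine vortices are in bijection with isomorphism classes of maps $\mathbb P(1,n)\to[X/G]$ that send $\infty$ into $G\Phi^{-1}(0)$.*

So Theorem A contains the bijection of [VW], and (H2) is unnecessary for it.

Now let $K=\mathbb R^k/2\pi\mathbb Z^k$ act on $\mathbb C^n$ with arbitrary weights $\nu_j\in\mathbb Z^k$. Let $\Phi=\tau-\frac12\sum|x_j|^2\nu_j$ with arbitrary $\tau\in\mathbb R^k$. Put $C(I)=\sum_{j\in I}\mathbb R_{>0}\nu_j$ and $C(\emptyset)=\{0\}$. The *flux* of a vortex is $\mathbf d=-\frac1{2\pi}\int F_A\in\mathbb R^k$.

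**Corollary C.** *Gauge classes of affine vortices of flux $\mathbf d$ correspond to $G$-orbits of tuples of polynomials $(f_1,\dots,f_n)$ such that, with $o_j=\langle\nu_j,\mathbf d\rangle-\deg f_j$ (and $o_j=\infty$ if $f_j=0$):*

* *(a) all $o_j\ge0$, and $\tau\in C(\{j:o_j\le a\})$ for every $a\in[0,1)$;*
* *(b) $s\tau-\mathbf d\in C(\{j:f_j\neq0\})$ for some $s>0$.*

**Example.** Take $\nu_1=\tau=(1,0)$ and $\nu_2=(1,1)$. Nonzero polynomials of degrees $n_1,n_2$ carry exactly one vortex for each flux $(n_1,s)$ with $n_2-n_1+1\le s<0$, and no others. So one holomorphic map can carry a continuum of vortices, and the flux can be irrational.

At the left endpoint $d(h,h_\flat)$ is unbounded. Otherwise the second component of the curvature would be comparable to $|z|^{-2}$, which is not integrable. So the error term in Theorem A cannot be replaced by $O(1)$. Similar families occur for Toda equations [LM].

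### Method and credit

The main new step is the asymptotic analysis of §4. It is an induction on stabilizers, suggested by Kirwan's partial desingularization [Ki]. Definition 1.1 is modelled on good filtered Higgs bundles [BB, M1]. The global argument of §6 follows Simpson [S1] and Mochizuki [M2], with Mundet's maximal weights [Mu].

We use the following known results.

* **(R1)** [HL] The semistable set $X^{ss}\supset\Phi^{-1}(0)$ is open. It has a $G$-invariant holomorphic map $\pi$ to a complex space $Q$ that induces a homeomorphism $\Phi^{-1}(0)/K\to Q$.
* **(R2)** [KN, Sc, Bi] Let $N$ be a unitary representation of a compact group $K_H$ with complexification $H$.
  * Each fibre of $N\to N/\!/H$ contains one closed orbit and one $K_H$-orbit of zeros of the moment map.
  * These zeros lie in the closed orbit and are the vectors of least norm in the fibre. That least norm is a continuous function on $N/\!/H$.
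  * The stabilizer of a zero is the complexification of its stabilizer in $K_H$.
  * Every vector has a limit in the closed orbit of its fibre under some one-parameter subgroup.
* **(R3)** [UY] On a curve, a $W^{1,2}_{\rm loc}$ orthogonal projection $p$ with $(1-p)\bar\partial p=0$ is the projection onto a holomorphic subbundle.
* **(R4)** [Ks] If $U(z,\operatorname{Re}\zeta)$ is plurisubharmonic on $\mathbb C\times\{\operatorname{Re}\zeta>0\}$, then $\inf_{s>0}U(z,s)$ is subharmonic or identically $-\infty$.

We also use Grauert's theorem that holomorphic principal bundles with connected structure group on open Riemann surfaces are trivial.

## 2. Identities and the Dirichlet problem

Fix a faithful unitary representation of $K$. In a conformal coordinate $t+i\theta$, write the area form as $W\,dt\wedge d\theta$ and the Chern curvature as $F\,dt\wedge d\theta$. Put
$$\Delta=\partial_t^2+\partial_\theta^2,\qquad V(h)=F_h+W\Phi(u_h).$$
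A *vortex metric* is a solution of $V(h)=0$. In the coordinate $z$ we have $W=1$, and in the coordinate $w$ we have $W=e^{2t}$. In this section we also allow $W=0$, which gives flat metrics. We write $d^cf=-df\circ J$, and $L\xi=\xi_X$ for the infinitesimal action.

An *end* is a cylinder $\{t>t_0\}/2\pi im\mathbb Z$. We increase $t_0$, and replace $m$ by a multiple, whenever needed. A smooth function on an end, possibly depending on further variables, is *exponentially small* if it and all its derivatives are $O(e^{-\epsilon t})$ for some $\epsilon>0$. A family *converges exponentially* if its difference from its limit is exponentially small.

We use two elementary facts.

* **(E1)** A subharmonic function on an end that is at most $o(t)$ obeys the maximum principle on each set $t\ge t_1$. Its Laplacian has finite mass there, because its circle means are convex and bounded above.
* **(E2)** Suppose $v$ is holomorphic, $v(w+2\pi im)=\gamma v(w)$ with $\gamma$ unitary, and $|v|\le e^{o(t)}$. Then $v$ converges exponentially to a $\gamma$-fixed vector, by Fourier expansion.

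**Lemma 2.1.** *(a) Let $Y$ be a complex $G$-manifold and $y$ a holomorphic section of $E(Y)$. Let $f$ be a smooth $K$-equivariant map from an invariant open subset of $Y$ to a representation of $K$. Then*
$$\Delta_Af(y_h)=dd^cf(\nabla_ty,J\nabla_ty)-df(JF_Y).\tag{2.1}$$

*(b) Let $h_s=e^{is\xi}h_0$, with associated pairs $(A_s,u_s)$. Then*
$$\langle V(h_1)-V(h_0),\xi\rangle=-\tfrac12\Delta|\xi|^2+\int_0^1\big(|d_{A_s}\xi|^2+W|\xi_X(u_s)|^2\big)\,ds,\tag{2.2}$$
*and $|d_{A_s}\xi|^2=2|e^{is\operatorname{ad}\xi}\,\bar\partial_{A_0}\xi|^2$. Hence, in the sense of distributions,*
$$\Delta\, d(h_0,h_1)\ge-|V(h_0)|-|V(h_1)|.\tag{2.3}$$

*(c) Put $\mathcal E(h)=|\nabla_tu|^2-\langle F_h,\Phi(u_h)\rangle$, and let $\Psi(h_0,h_1)=\int_0^1\langle\Phi(u_s),\xi\rangle\,ds$ be the Kempf–Ness function. Then*
$$\mathcal E(h_1)-\mathcal E(h_0)=\Delta\Psi(h_0,h_1).\tag{2.4}$$

For a vortex metric, $\mathcal E\,dt\wedge d\theta$ is half the energy density. The function $\Psi$ is convex along geodesics.

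*Proof.* (a) Near a point $w_0$, choose a holomorphic frame in which $h=Ke^{i\xi}$ with $\xi=-\frac14F(w_0)|w-w_0|^2+O(|w-w_0|^3)$. The connection form and its divergence vanish at $w_0$. Since $y_h=e^{i\xi}y$ with $y$ holomorphic, (2.1) is the chain rule.

(b) We have $\dot A=d_A\xi\circ j$ and $\dot u=J\xi_X$, so $\dot V=-\Delta_A\xi+WL^*L\xi$. Pair with $\xi$ and integrate in $s$ to get (2.2). The formula for $|d_{A_s}\xi|$ follows from $\bar\partial_{A_s}=e^{is\xi}\bar\partial_{A_0}e^{-is\xi}$. Kato's inequality gives (2.3).

(c) In a unitary frame with connection form $a$, we have $\mathcal E\,dt\wedge d\theta=u^*\omega-d\langle\Phi(u),a\rangle$. Its $s$-derivative is $d\big(\omega(\dot u,d_Au)-\langle\Phi,\dot a\rangle\big)=dd^c\langle\Phi(u),\xi\rangle$. ∎

The next lemma is a version of Donaldson's theorem [D]. We include a proof because $X$ is arbitrary.

**Lemma 2.2.** *Let $(E,u)$ be defined near a compact disc or annulus $\Omega$. Every smooth metric over $\partial\Omega$ extends to a unique smooth solution of $V(h)=0$ on $\Omega$. A locally bounded family of solutions on an open set is locally bounded in every $C^k$.*

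*Proof.* Uniqueness follows from (2.3).

Trivialize $E$ and write $h=Kg$ and $M=g^*g$. Suppose that $g$ and $F_h$ are bounded. In local Coulomb gauges the connection form $a$ is bounded in $W^{1,p}$ for all $p<\infty$. The equation $\bar\partial g=-a^{0,1}g$ then bounds $M$ in $W^{2,p}_{\rm loc}$. For solutions, a bound on $g$ gives a bound on $F_h$, so bootstrapping proves the last assertion.

For existence, take a smooth path of metrics $h^s$, $0\le s\le1$, from a constant metric to one with the given boundary values. We solve $F_h+sW\Phi(u_h)=0$ with $h=h^s$ on $\partial\Omega$. There is a solution at $s=0$. The linearization $-\Delta_A+sWL^*L$ is invertible under Dirichlet conditions, so the set of solvable $s$ is open.

By (2.3), $d(h,h^s)\le C\operatorname{dist}(\cdot,\partial\Omega)$. Together with the interior estimate, this makes the matrices $M$ bounded and equicontinuous on $\Omega$. They satisfy $|\Delta M|\le C(1+|\nabla M|^2)$. Given $\delta>0$, each $M$ is uniformly $\delta$-close to one of finitely many smooth functions $M_i$. The Gagliardo–Nirenberg inequality gives
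$$\|\nabla(M-M_i)\|_{L^{2p}}^2\le C\delta\|M-M_i\|_{W^{2,p}}.$$
For small $\delta$ the quadratic term is therefore absorbed in the global $W^{2,p}$ estimate. Schauder estimates now show that the set of solvable $s$ is closed. ∎

We will use the following consequence.

**Lemma 2.3.** *Suppose that $|V(h_0)|\le Ct^{-2}+\Delta\beta$ on an end, with $\beta$ bounded and continuous. Let $h_T$ solve $V=0$ on $t_1\le t\le T$, with boundary values within distance $1$ of $h_0$. Then $d(h_T,h_0)\le C\log t+C'$ uniformly in $T$. A subsequence converges to a solution on $t>t_1$ that satisfies the same bound.*

*Proof.* By (2.3), $d(h_T,h_0)-C\log t+\beta$ is subharmonic. Apply the maximum principle and Lemma 2.2. ∎

## 3. Potentials near an orbit

For a $K$-invariant function $\rho$ on an open subset of a complex $G$-manifold $Y$, define $\mu_\rho$ by $\langle\mu_\rho,\xi\rangle=d\rho(J\xi_Y)$. This is a moment map for $dd^c\rho$.

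Let $K_H\subset K$ be closed and connected, with complexification $H$. Put $\mathfrak m=\mathfrak k_H^\perp$, and let $N=N^H\oplus N'$ be a representation of $H$. Set
$$Y=G\times_HN,\qquad o=[1,0],\qquad O=Ko.$$
The map $[k,\eta,n]\mapsto[ke^{i\eta},n]$ identifies $K\times_{K_H}(\mathfrak m\oplus N)$ with $Y$. So invariant functions near $O$ are $K_H$-invariant functions of small $(\eta,n)$.

A *potential of type $(G,H,N)$* is a family $\rho_w$ of invariant functions on a neighbourhood of $O$, parametrized by an end. We require that it converge exponentially to a strictly plurisubharmonic function $\rho_\infty$ with $\mu_{\rho_\infty}(o)=0$.

### Normalization

Subtracting the real part of an $H$-invariant polynomial in $n$ changes neither $dd^c\rho_w$ nor $\mu_{\rho_w}$. By doing so we can arrange that
$$\rho_\infty(\eta,n)=\tfrac12|(\eta-\ell n)_Y(o)|^2+|n|^2+O(|\eta|^3+|n|^3).\tag{3.1}$$
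Here $\ell:N\to\mathfrak m$ is real linear and $|n|$ is an invariant Hermitian norm.

To see this, note that $d\rho_\infty(o)$ vanishes on $\mathfrak go$ and is invariant on $N$. So we can remove the constant and linear terms. The Hessian $B$ then satisfies $B(\xi_Y,\cdot)=0$ and $B(J\xi_Y,\cdot)=\langle J\xi_Y,\cdot\rangle$, for the Kähler metric of $\rho_\infty$. On $(\mathfrak go)^\perp\cong N$ it is a positive Hermitian form plus the real part of an invariant complex quadratic form. We remove the latter.

We always use this normalization and this norm on $N$.

### Slices give potentials

Let $\iota$ be a slice at $x_0$, and take $(H,N)=(H_0,N_0)$. Since $s\mapsto|e^{is\zeta}n|^2$ is convex for $\zeta\in\mathfrak k_0$, we have
$$\iota(gn)=g\,\iota(n)\quad\text{whenever $g\in H_0$ and both $n$ and $gn$ are small.}\tag{3.2}$$
The map $[ke^{i\eta},n]\mapsto ke^{i\eta}\iota(n)$ is holomorphic near $O$ and respects the infinitesimal $G$-action. It is a local isomorphism along $O$, and $O\to Kx_0$ is a finite covering. So it is a finite covering between invariant neighbourhoods of $O$ and $Kx_0$.

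**Lemma 3.1.** *Near $O$, the pullbacks of $\omega$ and $\Phi$ are $dd^c\rho$ and $\mu_\rho$ for a potential $\rho$ independent of $w$.*

*Proof.* The orbit $O$ is isotropic, so it has Stein tubular neighbourhoods on which $\omega$ is exact. There $\omega=dd^c\rho$, and we average $\rho$ over $K$. The difference $\mu_\rho-\Phi$ is a central constant $\kappa$. Evaluating at $o$ shows that $\kappa\perp\mathfrak k_0$. The homomorphism $ke^{i\xi}\mapsto\langle\kappa,\xi\rangle$ therefore descends to a pluriharmonic function on $G/H_0$ with moment map $\kappa$. Subtract it from $\rho$. ∎

### Reduction to the stabilizer

Let $\rho_w$ be a potential and let $c(w)\in N^H$ be exponentially small. By (3.1) and the implicit function theorem, for small $v\in N'$ the equation $\partial_\eta\rho_w(\eta,c(w)+v)=0$ has a unique small solution $\eta=\eta_w(v)$. It is $K_H$-equivariant. Put
$$r_w(v)=\rho_w(\eta_w(v),c(w)+v)-\rho_w(\eta_w(0),c(w)).$$
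Both $\eta_w$ and $r_w$ converge exponentially. The limits satisfy $\eta_\infty(0)=0$ and $r_\infty(v)=|v|^2+O(|v|^3)$. Each $r_w$ vanishes to second order at $0$, because $N'$ has no invariant linear forms.

Let $\varphi_w$ and $\varphi$ be the $\mathfrak k_H$-valued moment maps on $N'$ of $r_w$ and of $|v|^2$. Then
$$\varphi_w(v)=\varphi(v)+O\big((e^{-\epsilon t}+|v|)\,|v|^2\big).\tag{3.3}$$

At a point $y=[e^{i\eta},c(w)+v]$, decompose the vector $J\xi_Y$ modulo $K$-directions. It moves $\eta$ with velocity $\operatorname{pr}_{\mathfrak m}\xi+O(|\eta||\xi|)$, and it moves $v$ by the infinitesimal action of $iT_\eta^*\xi$. Here $T_\eta:\mathfrak k_H\to\mathfrak k$ is linear and smooth in $\eta$, and $T_0$ is the inclusion. So $r_w(v)$, viewed as a function on $Y$, has moment map $T_\eta\varphi_w(v)$.

On the $G$-invariant locus where the $N^H$-component equals $c(w)$, the function $\rho_w-r_w$ is a constant plus a function that vanishes to second order along $\eta=\eta_w(v)$. Also $|\eta-\eta_w(v)|\le C|\partial_\eta\rho_w|$. With $\mu=\mu_{\rho_w}(y)$, we obtain
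$$\mu=T_\eta\varphi_w(v)+O(|\eta-\eta_w(v)|),\tag{3.4}$$
$$|\eta-\eta_w(v)|\le C\big(|\operatorname{pr}_{\mathfrak m}\mu|+|\eta||\mu|\big).\tag{3.5}$$

Finally, let $\alpha>0$ be rational. By Taylor's formula, the rescaled functions
$$\tilde r_w(v')=e^{2\alpha t}\,r_w(e^{-\alpha w}v')\tag{3.6}$$
converge exponentially to $|v'|^2$ on bounded sets. Their moment maps are $e^{2\alpha t}\varphi_w(e^{-\alpha w}v')$.

## 4. Vortices at infinity

In this section $h$ is a vortex metric on $(E,u)$ outside a disc, with finite energy and relatively compact image. We write $F$ for its curvature in the coordinate $w$.

**Proposition 4.1.** *The curvature is integrable near infinity, and there is a flat metric $h_\flat$ with $d(h,h_\flat)=O(\log t)$. For the parabolic structure of $h_\flat$, the section $u$ has the form (1.1). The slice and the complements $N_j$ in the chain may be chosen arbitrarily.*

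### Convergence to an orbit

**Lemma 4.2.** *There is $x_0\in\Phi^{-1}(0)$ such that $u_h\to Kx_0$ at infinity.*

*Proof.* We first show that $\Phi(u_h)\to0$. The Euclidean curvature is bounded. On a unit disc in $\mathbb C$, let $h'$ be the flat metric with the boundary values of $h$. By (2.3) and the interior estimate in the proof of Lemma 2.2, in a parallel frame of $h'$ the metric $h$ is uniformly $C^1$-bounded on the concentric disc of radius $\frac12$.

In that frame $u$ is a holomorphic map into a fixed compact set. On discs of a fixed small radius far from the origin, its energy is below the threshold of the mean value inequality [MS, Lemma 4.3.1]. So $|d_Au|$ is bounded. Then $|\Phi(u_h)|$ is Lipschitz and square integrable, so it tends to $0$.

By (R1), $f=\pi\circ u$ is now a holomorphic map from an end to a compact subset of $Q$. Give $Q$ a Hermitian metric. We claim that $|df|\to0$ in the cylindrical metric.

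If not, Brody reparametrization gives discs of radius at most $1$, going to infinity, on which the rescaled maps converge to a nonconstant holomorphic map. The integral of $|d_Au|^2$ over these discs tends to $0$. By Fubini's theorem, along a subsequence $\int|d_Au|\to0$ on almost every horizontal segment of the rescaled disc. So the limit map is constant on these segments, a contradiction.

Thus the loops $f(t,\cdot)$ have diameter tending to $0$. Choose $t_n\to\infty$ such that $f(t_n,\cdot)$ converges to a point $q$. Embed a neighbourhood of $q$ as an analytic subset of a ball of radius $2$, with $q=0$. Let $[t_n,t_n']$ be the maximal interval on which $f$ stays in this neighbourhood with $|f|\le1$. By Cauchy's theorem, the circle mean of $f$ is constant on this interval. It is near $0$ at $t_n$. If $t_n'<\infty$, it has norm near $1$ at $t_n'$.

Hence $t_n'=\infty$ for large $n$, and $f$ converges by the removable singularity theorem. All limit points of $u_h$ lie in $\Phi^{-1}(0)\cap\pi^{-1}(q)$, which is one $K$-orbit. ∎

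### The induction

We have no decay estimate for $F$ yet, so we measure errors relative to $F$.

**Definition 4.3.** A function or section $f$ on an end is *negligible* if for every $\delta>0$ there is a continuous function $\beta$ on a smaller end, tending to $0$ at infinity, such that
$$|f|\le\delta|F|+\Delta\beta$$
in the sense of distributions.

Sums and bounded multiples of negligible quantities are negligible. So are $o(1)|F|$ and $O(e^{-\epsilon t})$. If $0\le f\le f'+\Delta\beta$ with $f'$ negligible and $\beta\to0$, then $f$ is negligible. Below, $\beta$ always denotes a continuous function that tends to $0$.

A *stage* consists of a potential $\rho_w$ of some type $(G,H,N)$, a number $b\ge0$, and a holomorphic section $y$ of $E(G\times_HN)$ over an end. We require that $y_h\to O$ and that
$$F+e^{2bt}\mu_{\rho_w}(y_h)\quad\text{is negligible.}\tag{4.1}$$
Write $y_h=[ke^{i\eta},c+v]$ with $c\in N^H$ and $v\in N'$. The component $c$ is a holomorphic function that tends to $0$, so it is exponentially small. We use the notation of §3 for this $c$.

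**Lemma 4.4.** *For every stage, one of the following holds.*

*(i) $e^{2bt}|v|^2\le Ct^{-2}$, and $|F|\le Ct^{-2}+\Delta\beta$ for some $\beta$.*

*(ii) There are a rational $\alpha\in(0,b]$ and a nonzero $x\in N'$ with $\varphi(x)=0$ such that $e^{\alpha w}v\to K_Hx$. Let $H_+$ be the identity component of $H_x$, and let $N_+\subset N'$ be any $H_+$-invariant complement of $\mathfrak hx$. Then the section $[ke^{i\eta},e^{\alpha w}v]$ lifts along*
$$G\times_{H_+}N_+\to G\times_HN',\qquad[g,n]\mapsto[g,x+n],$$
*to the section of a stage with exponent $b-\alpha$.*

*Proof.* Put $\mu=\mu_{\rho_w}(y_h)$, so that $\mu\to0$. In pointwise formulas we use a unitary frame with $k=1$.

*Step 1: $|\nabla y|^2$ is negligible.* By (2.1) and strict plurisubharmonicity,
$$\Delta\big(\rho_w(y_h)\big)\ge C^{-1}|\nabla y|^2-|\mu||F|-Ce^{-\epsilon t}.$$
The claim follows because $\rho_w(y_h)\to0$.

*Step 2: $e^{2bt}|\eta-\eta_w(v)|$ is negligible.* Let $L$ be the infinitesimal action at $y_h$, and let $L^*$ be its adjoint for the metric $dd^c\rho_\infty$. By (2.1) and Step 1, $\Delta_A\mu+L^*LF$ is negligible. By (4.1), so is $\Delta_A\mu-e^{2bt}L^*L\mu$. Kato's inequality gives
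$$e^{2bt}\frac{|L\mu|^2}{|\mu|}\le\Delta|\mu|+\text{negligible},$$
where the left side is $0$ when $\mu=0$. So the left side is negligible.

For every $\delta>0$ we have $|L\mu|\le\delta|\mu|+\delta^{-1}|L\mu|^2/|\mu|$. By (4.1), $e^{2bt}|\mu|\le|F|+\text{negligible}$. Hence $e^{2bt}|L\mu|$ is negligible. Since $y_h\to O$, we have $|\operatorname{pr}_{\mathfrak m}\mu|\le C|L\mu|+o(1)|\mu|$. Now apply (3.5).

*Step 3: a differential inequality for $|v|$.* By Step 2, (3.3) and (3.4),
$$F=-e^{2bt}T_\eta\varphi_w(v)+\text{negligible}=-e^{2bt}\big(\varphi(v)+o(|v|^2)\big)+\text{negligible}.\tag{4.2}$$
Taking $\delta=\frac12$ in Definition 4.3 gives
$$|F|\le Ce^{2bt}|v|^2+\Delta\beta.\tag{4.3}$$
So for every $\delta>0$, each negligible quantity is bounded by $\delta e^{2bt}|v|^2+\Delta\beta$ for some $\beta$.

The function $|v|^2$ is a Hermitian metric on the holomorphic vector bundle $G\times_HN'\to G/H$. Its curvature is bounded near $K/K_H$. So the Levi form of $\log|v|^2$ is bounded below, uniformly off the zero section. Where $v\ne0$, (2.1) gives
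$$\Delta\log|v|^2\ge-C|\nabla y|^2-|v|^{-2}\langle F,T_\eta\varphi(v)\rangle .$$
Insert (4.2). For each $\kappa>0$ we obtain a $\beta$ such that, for large $t$,
$$\Delta(\log|v|^2+\beta)\ge\tfrac12\kappa^2e^{2bt}|v|^2\quad\text{on the open set where }|\varphi(v)|>\kappa|v|^2 .$$

Let $\operatorname{cap}(v)$ be the least norm in the fibre of $N'\to N'/\!/H$ through $v$. By (R2) it is continuous and homogeneous, and it equals $|v|$ exactly when $\varphi(v)=0$. By compactness of the unit sphere, for each $\Lambda>1$ there are $\kappa'>0$ and $\beta$ such that, for large $t$,
$$\Delta(\log|v|^2+\beta)\ge\kappa'e^{2bt}|v|^2\quad\text{where }|v|>\Lambda\operatorname{cap}(v).\tag{4.4}$$

Let $p_i$ be homogeneous generators of $\mathbb C[N']^H$, of degrees $d_i>0$. Each $p_i(v)$ is a holomorphic function that tends to $0$. So it either vanishes identically or is asymptotic to a nonzero multiple of $e^{-\alpha_id_iw}$, with $\alpha_i>0$ rational. Let $\alpha=\min\alpha_i$.

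If all $p_i(v)$ vanish, put $\alpha=\infty$; then $\operatorname{cap}(v)=0$. Otherwise the invariants of $v'=e^{\alpha w}v$ converge to those of some $x\neq0$ with $\varphi(x)=0$, and $\operatorname{cap}(v')\to|x|$.

*Step 4: if $\alpha>b$, then (i) holds.* Take $\Lambda=2$ and put $\psi=\log(e^{2bt}|v|^2)+\beta$. Since $e^{bt}\operatorname{cap}(v)$ decays exponentially, (4.4) gives constants $\epsilon,\kappa''>0$ such that, for large $t$, $\Delta\psi\ge\kappa''e^\psi$ wherever $\psi>-\epsilon t$.

On $|t-T|<T/2$ consider
$$\psi_T=\log\frac{2\pi^2}{\kappa''T^2\cos^2(\pi(t-T)/T)} .$$
It solves $\Delta\psi_T=\kappa''e^{\psi_T}$ and tends to $+\infty$ at the boundary. For large $T$ it exceeds $-\epsilon t$. So $\psi-\psi_T$ is subharmonic wherever it is positive, and therefore $\psi\le\psi_T$. At $t=T$ this gives $e^{2bt}|v|^2\le Ct^{-2}$. With (4.3), this proves (i).

*Step 5: if $\alpha\le b$, then (ii) holds.* Fix $\Lambda>1$ and put
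$$\psi=\log|v'|^2+\beta-\log(\Lambda^4|x|^2).$$
By (4.4), for large $t$ we have $\Delta\psi\ge\kappa''>0$ wherever $\psi>0$. Also $\psi\le2\alpha t+C$. For large $T$, the function $\psi-\frac14\kappa''(t-T)^2$ is negative at $t=T/2$ and at $t=3T/2$. It is subharmonic wherever it is positive. So $\psi\le0$ at $t=T$.

As $\Lambda>1$ was arbitrary, $\limsup|v'|\le|x|$. Every limit point of $v'$ therefore has least norm in the fibre of $x$. By (R2), $v'\to K_Hx$.

On $G\times_HN'$ near $K[1,x]$, define
$$\rho^+_w(\eta,v')=\tilde r_w(v')+C_0\,|\eta-\eta_w(e^{-\alpha w}v')|^2,$$
with $\tilde r_w$ as in (3.6). This converges exponentially to $|v'|^2+C_0|\eta|^2$. The limit has zero moment map at $[1,x]$. For large $C_0$ it is strictly plurisubharmonic there, because $|\eta|^2$ is strictly plurisubharmonic on $G/H$ along $K/K_H$, and $|v'|^2$ is so on the fibres.

Along the holomorphic section $[ke^{i\eta},v']$ we have
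$$e^{2(b-\alpha)t}\mu_{\rho_w^+}=e^{2bt}T_\eta\varphi_w(v)+O\big(e^{2bt}|\eta-\eta_w(v)|\big).$$
By Step 2 and (4.2), this is $-F$ up to a negligible term. The map in (ii) is a finite covering between neighbourhoods of $K[1,0]$ and $K[1,x]$. Pull back $\rho_w^+$, and lift the section on a finite cover of the end. This is the required stage. ∎

*Proof of Proposition 4.1.* Choose a slice at the point $x_0$ of Lemma 4.2. By Lemma 3.1, a lift $y_0$ of $u$ is a stage with $b_0=1$. Apply Lemma 4.4 repeatedly. Case (ii) lowers $\dim H$, because $H$ is connected and $N'$ has no nonzero fixed vectors. So we reach case (i).

Averaging $\beta$ over the deck group gives $|F|\le Ct^{-2}+\Delta\beta$ on the original end. By (E1), applied to $\beta-C\log t$, the curvature is integrable. Lemma 2.3 with $W=0$ gives $h_\flat$.

Let $y_j$, with exponent $b_j=1-a_j$, be the successive stages, and let $r$ be the last index with $b_r>0$. The vectors $x_j$ found in case (ii) form a chain. In both cases of Lemma 4.4, $e^{b_rt}|v_r|$ is bounded.

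The section $y_r$ gives a holomorphic reduction $E_r$ of $E$ to $H_r$. Since $\eta\to0$, the bundle $E_r$ has a metric whose distance from $h$ tends to $0$, and $|v_r|$ is the norm for this metric. Use its boundary values in Lemma 2.3, and solve the flat Dirichlet problems inside $E_r$. We get a flat metric on $E_r$ at distance $O(\log t)$ from $h$. By (2.3) and (E1), it is at bounded distance from $h_\flat$. So a parallel frame for it is a ramified frame with monodromy in $H_r$.

In this frame $e^{b_rw}v_r=O(t^C)$, so it is bounded by (E2). Unwinding the lifts gives $y_0=[1,n(w)]$, where $n(w)$ is the argument of $\iota$ in (1.1). By (3.2), $u=\iota(n)$. ∎

## 5. Solving the equation near infinity

**Lemma 5.1.** *Let $\rho_w$ be a potential of type $(G,H_0,N_0)$, and let $x_j,H_j,N_j$ for $1\le j\le r$ be as in a chain. Let $n(w)$ be the argument of $\iota$ in (1.1), with $e^{-w}$ replaced by $e^{-bw}$. Here $b\in\frac1m\mathbb Z$ is positive and exceeds every $a_j$. Suppose $n(w+2\pi im)=\gamma n(w)$, with $\gamma$ in a compact subgroup of $H_r$. Then there is*
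$$g(w)=g_1(w)\,e^{i\xi\log t}g_0\qquad\text{with}\qquad\mu_{\rho_w}([g,n])=O(t^{-2}e^{-2bt}),$$
*where:*

* *$g_0\in H_0$, and $\gamma'=g_0\gamma g_0^{-1}$ lies in $K_0$;*
* *$\xi\in\mathfrak k_0$ is fixed by $\gamma'$;*
* *$g_1-1$ is exponentially small, and $g_1(w+2\pi im)=\gamma'g_1(w)\gamma'^{-1}$.*

*Proof.* We use induction on $r$, for all groups $G$ at once. It suffices to find an $H_0$-valued function $g'$ of the stated form such that $\hat v=g'(n-c_0)$ satisfies
$$\varphi_w(\hat v)=O(t^{-2}e^{-2bt}).\tag{5.1}$$
Indeed, $\hat v$ is then exponentially small, and $g=e^{i\eta_w(\hat v)}g'$ works by (3.4).

Let $r=0$. Conjugate $\gamma$ into $K_0$. By (E2), $v$ converges exponentially to a $\gamma$-fixed vector $v_\infty$. Apply (R2) to the identity component $Z$ of the centralizer of $\gamma$ in $H_0$. We get $g_0\in Z$ and a one-parameter subgroup of $Z$ that drives $g_0v_\infty$ to a zero $v_*$ of the moment map of $Z$.

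This subgroup fixes $v_*$. After conjugating it inside $Z_{v_*}$ and adjusting $g_0$, we may assume that $e^{is\xi}g_0v_\infty\to v_*$ with $\xi\in\mathfrak k_0$ fixed by $\gamma$. Since $\varphi(v_*)$ is fixed by $\gamma$, it lies in the Lie algebra of $Z$, so $\varphi(v_*)=0$.

Replace $\xi$ by a large multiple and put $g'=e^{i\xi\log t}g_0$. Then $g'v=v_*+O(t^{-2})$, and (5.1) follows from (3.3).

Let $r>0$. Apply a constant element of $H_0$ so that $\varphi(x_1)=0$. The functions (3.6) with $\alpha=a_1$, pulled back by $[g,n']\mapsto g(x_1+n')$, form a potential of type $(H_0,H_1,N_1)$. Write $n=c_0+e^{-a_1w}(x_1+n')$. Apply the inductive hypothesis to $n'$, with the group $H_0$ and the exponent $b-a_1$. It gives $g'$ with
$$e^{2a_1t}\varphi_w(\hat v)=O(t^{-2}e^{-2(b-a_1)t}),$$
which is (5.1). ∎

**Proposition 5.2.** *Let $(E,u)$ be a good parabolic gauged map. For large $t_2$, every smooth metric over the circle $t=t_2$ extends uniquely to an adapted vortex metric on $t>t_2$ that is continuous up to the boundary. Every adapted vortex metric has finite energy and relatively compact image near infinity.*

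*Proof.* Work first on the $m$-fold cover, in the frame of (1.1). Apply Lemma 5.1 with $b=1$ to the potential $\rho$ of Lemma 3.1. The monodromy conditions make $h_0=Kg$ a well-defined metric, and $d(h_0,h_\flat)=O(\log t)$.

The metric $Ke^{i\xi\log t}g_0$ has curvature $\xi/t^2$, and the factor $g_1$ changes this by an exponentially small term. So $V(h_0)=O(t^{-2})$. Moreover $u_{h_0}$ has the lift $y=[g,n]$, which tends to $O$.

Let $h_T$ be the vortex metric on $t_1\le t\le T$ with boundary values $h_0$. By Lemma 2.3, a subsequence converges to an adapted vortex metric $h_*$. We now control its image.

By (3.1), for small $\epsilon>0$ the set $\{\rho\le\epsilon\}$ is a compact neighbourhood of $O$ inside a suitable domain of $\rho$. Take $t_1$ so large that $\rho(y)<\epsilon$. By (2.1) and (2.4), the function
$$f_T=\rho(y)+\Psi(h_0,h_T)$$
satisfies $\Delta f_T=\mathcal E(h_T)\ge0$. It equals $\rho(y)$ on the boundary, so $f_T<\epsilon$.

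Write $h_T=e^{i\zeta}h_0$. At each point, the convex function $s\mapsto\rho(y)+\Psi(h_0,e^{is\zeta}h_0)$ is less than $\epsilon$ on $[0,1]$. It equals $\rho(e^{is\zeta}y)$ as long as this path stays in the domain of $\rho$. So the path never leaves $\{\rho\le\epsilon\}$.

Thus $u_{h_*}$ has relatively compact image, and $\mathcal E(h_*)=\Delta f$ with $f\le\epsilon$.

Any adapted vortex metric $h$ is at bounded distance from $h_*$, by (2.3) and (E1). So $u_h$ has relatively compact image. Also $\mathcal E(h)=\Delta(f+\Psi(h_*,h))$ is the Laplacian of a function that is bounded above. By (E1) the energy is finite.

Given boundary values at $t_2>t_1$, solve the Dirichlet problem on $[t_2,T]$ with the values of $h_*$ at $T$. The solutions stay within a fixed distance of $h_*$. On $[t_2,t_2+1]$, any two of them are within distance $C(t-t_2)$ of each other. So a limit is an adapted solution with the given boundary values. It is unique by (2.3) and (E1). By uniqueness it descends from the $m$-fold cover. ∎

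Propositions 4.1 and 5.2 together show that goodness can be tested with any choice of slice and complements.

## 6. The global problem

### Weights and degrees

From now on we use the coordinate $z$, so $W=1$. Given a metric $h$, a reduction $\sigma$ to $P_\xi$ is the same as a section $\sigma_h$ of the unitary adjoint bundle that is pointwise conjugate to $\xi$.

The number $\lambda_\sigma(z)$ is the slope at infinity of the convex function $\Psi$ along a geodesic ray. A convex function has the same slope along asymptotic rays. So $\lambda_\sigma$ does not depend on the frame, and for every metric $h$,
$$\lambda_\sigma=\langle\Phi(u_h),\sigma_h\rangle+\int_0^\infty|(\sigma_h)_X(e^{is\sigma_h}u_h)|^2\,ds.\tag{6.1}$$

The Chern–Weil formula for $\sigma$ reads
$$-\Delta\chi_\xi(h)=\langle F_h,\sigma_h\rangle+2\int_0^\infty|e^{is\operatorname{ad}\sigma_h}\bar\partial\sigma_h|^2\,ds=:\Theta_h(\sigma).$$
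Indeed, by (2.2) with $W=0$, the middle expression is the limit of $\langle F,\sigma_h\rangle$ along the metrics $e^{is\sigma_h}h$. Their connections converge to the Chern connection of the Levi quotient, for which this pairing is $-\Delta\chi_\xi(h)$.

If $h$ is adapted and $F_h\in L^1$, then Jensen's formula and the Lipschitz property of $\chi_\xi$ give
$$2\pi\deg\sigma=\int_{\mathbb C}\Theta_h(\sigma)\in(-\infty,+\infty].\tag{6.2}$$
Taking $h=h_\flat$ near infinity shows that the degree is well defined.

**Lemma 6.1.** *The function $\lambda_\sigma$ equals its supremum almost everywhere.*

*Proof.* Work in a global frame of $\sigma$. Choose $U_0$ with $dd^cU_0=u^*\omega$, and put
$$U(z,s)=U_0(z)+\int_0^s\langle\Phi(e^{is'\xi}u(z)),\xi\rangle\,ds'.$$
For a holomorphic function $\zeta(z)$, the metric $Ke^{i\xi\operatorname{Re}\zeta}$ is flat. So (2.4) shows that $U(z,\operatorname{Re}\zeta(z))$ is subharmonic. Hence $U(z,\operatorname{Re}\zeta)$ is plurisubharmonic.

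Let $a<\lambda_\sigma(z_0)$. The function $\inf_{s>0}(U(z,s)-as)$ is finite at $z_0$. By (R4) it is finite almost everywhere, so $\lambda_\sigma\ge a$ almost everywhere. ∎

### Proof of Theorem A

Part 1, and the necessity of goodness, follow from Lemma 4.2 and Proposition 4.1. The parabolic structure is unique because two flat metrics at distance $o(t)$ are at bounded distance, by (2.3) and (E1).

**Necessity of polystability.** Let $h$ be the metric of an affine vortex, and suppose $\lambda_\sigma\le0$. By (6.1), $\langle F_h,\sigma_h\rangle=-\langle\Phi(u_h),\sigma_h\rangle\ge0$. So $\deg\sigma\ge0$ by (6.2).

If $\deg\sigma=0$, then $\bar\partial\sigma_h=0$ and $\langle\Phi(u_h),\sigma_h\rangle=0$. By (6.1), $(\sigma_h)_X(u)=0$. The section $\sigma_h$ has constant $h$-norm, so it is bounded in a frame at infinity by (E2). It is the required infinitesimal automorphism.

**Uniqueness.** Let $h$ and $e^{i\xi}h$ be adapted vortex metrics. Then $|\xi|$ is subharmonic on $\mathbb C$ and is $o(\log|z|)$, so it is constant. By (2.2), $d_A\xi=0$ and $\xi_X(u)=0$. So $e^{i\xi}$ is an automorphism of the parabolic gauged map, and the two vortices are gauge equivalent.

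**Existence.** Let $(E,u)$ be good and polystable.

*Step 1: a symmetric reference metric.* Consider abelian real subspaces of infinitesimal automorphisms whose elements are pointwise conjugate into $\mathfrak k$. In the faithful representation, such elements have holomorphic, purely imaginary eigenvalues, which are therefore constant. So such a subspace acts by scalars on its joint eigenbundles, and its dimension is at most the rank of the representation.

Choose a maximal such subspace $\mathfrak t$. The closure $T$ of $\exp\mathfrak t$ is a compact torus of automorphisms of $(E,u)$. It preserves the parabolic structure, because the eigenprojections are polynomials in elements of $\mathfrak t$.

Centres of mass in $K\backslash G$ give a smooth $T$-invariant metric on $E$. Apply Proposition 5.2 to its boundary values. The resulting vortex metric near infinity is $T$-invariant by uniqueness. Interpolate along geodesics to get a $T$-invariant adapted metric $h_1$ on $\mathbb C$ such that $V_1=V(h_1)$ is supported in a disc $D$. By Propositions 5.2 and 4.1, $F_{h_1}$ is integrable, and hence so is $\Phi(u_{h_1})$.

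*Step 2: exhaustion.* Let $e^{i\xi_R}h_1$ be the vortex metric on the disc $B_R$ with $\xi_R=0$ on the boundary. It is $T$-invariant by uniqueness. Put $\ell_R=\max|\xi_R|$.

If $\ell_R$ is bounded along a sequence $R\to\infty$, then Lemma 2.2 gives an adapted vortex metric on $\mathbb C$. It defines an affine vortex by Proposition 5.2. So suppose that $\ell_R\to\infty$. We derive a contradiction.

Put $\sigma_R=\xi_R/\ell_R$, extended by zero. By (2.3), $|\xi_R|$ is subharmonic in $B_R\setminus D$, so it attains its maximum on $\bar D$. Also $\Delta|\xi_R|\ge-C$. The mean value inequality then bounds $\|\sigma_R\|_{L^1(2D)}$ below by a positive constant.

Integrate (2.2) over $B_R$ and divide by $\ell_R$. The boundary term vanishes, and we get
$$\int\langle V_1,\sigma_R\rangle+\int_{\mathbb C}\int_0^{\ell_R}\Big(2|e^{is\operatorname{ad}\sigma_R}\bar\partial\sigma_R|^2+|(\sigma_R)_X(e^{is\sigma_R}u_{h_1})|^2\Big)ds=0 .$$
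Since $|\sigma_R|\le1$, the part $0\le s\le1$ bounds $\|d_A\sigma_R\|_{L^2}$. A subsequence therefore converges weakly in $W^{1,2}_{\rm loc}$ and almost everywhere to a nonzero $T$-invariant section $\sigma$. By lower semicontinuity on compact subsets of $\mathbb C\times[0,\infty)$,
$$\int\langle V_1,\sigma\rangle+\int_{\mathbb C}\int_0^{\infty}\Big(2|e^{is\operatorname{ad}\sigma}\bar\partial\sigma|^2+|\sigma_X(e^{is\sigma}u_{h_1})|^2\Big)ds\le0 .\tag{6.3}$$

*Step 3: $\sigma$ is a reduction of degree zero.* The integral in (6.3) is finite. So almost everywhere $\bar\partial\sigma$ lies in $\mathfrak u_\sigma$, the sum of the negative eigenspaces of $i\operatorname{ad}\sigma$. In particular $d_A\sigma$ is tangent to the adjoint orbit. The invariant polynomials of $\sigma$ are thus constant, and $\sigma$ is pointwise conjugate to a fixed $\xi\ne0$.

Let $p$ be the spectral projection of $i\sigma$ onto its eigenvalues below a given number. The condition $\bar\partial\sigma\in\mathfrak u_\sigma$ gives $(1-p)\bar\partial p=0$. By (R3), $\sigma$ is smooth and defines a holomorphic reduction to $P_\xi$.

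By (6.1) and (6.2), inequality (6.3) shows that $\lambda_\sigma$ is integrable and that
$$2\pi\deg\sigma+\int_{\mathbb C}\lambda_\sigma\le0 .$$
The plane has infinite area, so Lemma 6.1 forces $\sup\lambda_\sigma=0$ and $\lambda_\sigma=0$ almost everywhere. Hence $\deg\sigma\le0$. By polystability, $\deg\sigma=0$, and there is an infinitesimal automorphism $\zeta$ with values in $\sigma+\mathfrak u_\sigma$.

*Step 4: the contradiction.* Since $\sigma$ is $T$-invariant, we may average $\zeta$ over $T$. Then $\zeta$ commutes with $\mathfrak t$. Elements of $\xi+\mathfrak u_\xi$ are conjugate to $\xi$, so $\zeta\in\mathfrak t$ by maximality. As $h_1$ is $T$-invariant, $\zeta$ lies in the unitary adjoint bundle. Therefore $\zeta-\sigma\in\mathfrak k\cap\mathfrak u_\sigma=0$.

Thus $\sigma=\zeta$ is parallel and annihilates $u$. Now (6.1) and (6.2) give
$$\int\langle V_1,\sigma\rangle=2\pi\deg\sigma+\int\lambda_\sigma=0 .$$
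So the compactly supported function $\langle V_1,\sigma\rangle$ is the Laplacian of a bounded function on $\mathbb C$.

Since $\xi_R$ commutes with $\sigma$, the section $\sigma$ is parallel and annihilates $u$ for each metric $e^{is\xi_R}h_1$. Pairing $\dot V=-\Delta_A\xi_R+L^*L\xi_R$ with $\sigma$ and integrating in $s$ gives
$$\Delta\langle\xi_R,\sigma\rangle=\langle V_1,\sigma\rangle .$$
By the maximum principle, $\langle\xi_R,\sigma\rangle$ is bounded uniformly in $R$. Divide by $\ell_R$ and pass to the limit. We get $|\sigma|^2=0$, a contradiction. This proves Theorem A. ∎

## 7. Proofs of the corollaries

*Proof of Corollary B.* Under (H1), $H_0$ is trivial, so $N_0'=0$ and $r=0$. We claim that goodness means that $u(w)$, in a frame at infinity, converges to a point of $G\Phi^{-1}(0)$.

If $u$ is good, this convergence follows from (E2), applied to the change of frame. Conversely, suppose that $u$ converges to such a point. The monodromy $\gamma$ fixes the limit, so $\gamma^n=1$ and $u$ is a holomorphic function of $z^{-1/n}$. Since $(g,n_0)\mapsto g\iota(n_0)$ is a local isomorphism, $u$ has the form (1.1).

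Such a frame extends $(E,u)$ over the orbifold point of $\mathbb P(1,n)$. Bounded changes of frame are exactly those that extend holomorphically. Every $G$-bundle on $\mathbb P(1,n)$ arises in this way, by linearizing the action of $\mathbb Z/n$ near the orbifold point.

Polystability is automatic. For large $z$, the point $u(z)$ lies in $G\Phi^{-1}(0)$ and has finite stabilizer. Evaluating (6.1) with a metric for which $\Phi(u_h(z))=0$ gives $\lambda_\sigma(z)>0$ for every $\sigma$. ∎

*Proof of Corollary C.* A flat metric near infinity is $Ke^{i\phi}$ with $\phi$ harmonic. After an entire change of frame, the parabolic structure is therefore given by $\phi=\mathbf d\log|z|$. By (6.2), this $\mathbf d$ is the flux of any adapted vortex. The remaining changes of frame are constant.

If the components of $u$ are the entire functions $f_j$, then in the frame at infinity they are $f_j(e^w)e^{-\langle\nu_j,\mathbf d\rangle w}$. Goodness forces these to be bounded. So the $f_j$ are polynomials with $o_j\ge0$, and the $j$-th component has exact order $e^{-o_jw}$.

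We test goodness with a linear slice. Put $I_a=\{j:o_j\le a\}$ and $a_0=0$. The limit of $u$ has support $I_0$. It lies in $G\Phi^{-1}(0)$ if and only if $\tau\in C(I_0)$.

Inductively, let $S_i$ be the span of the weights indexed by $I_{a_i}$. Then $H_i$ is the identity component of their common kernel, and $N_i'$ is spanned by the coordinates whose weights lie outside $S_i$. The next exponent $a_{i+1}$ is the least $o_j$ among these coordinates. The test stops if $a_{i+1}\ge1$.

Otherwise $x_{i+1}$ is supported on the set $J$ where this minimum is attained. Its $H_i$-orbit is closed if and only if $C(J)$ meets $S_i$. We know that $\tau\in C(I_{a_i})$, and this cone is open in $S_i$. So closedness is equivalent to $\tau\in C(I_{a_{i+1}})$. Adjoining weights that lie in $S_i$ preserves the condition on $\tau$. Hence goodness implies (a).

Conversely, assume (a). At each step some positive rational combination of the $\nu_j$, $j\in J$, lies in $S_i$. Pairing it with $\mathbf d$ shows inductively that $a_{i+1}$ and the numbers $\langle\nu_j,\mathbf d\rangle$, $j\in I_{a_{i+1}}$, are rational. So a power of the monodromy lies in $H_{i+1}$. On a finite cover, the implicit function theorem moves the coordinates fixed by $H_{i+1}$ into the slice, by a bounded change of frame. This produces (1.1).

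Finally, a reduction is simply a vector $\xi\in\mathbb R^k$, of degree $-\langle\mathbf d,\xi\rangle$. Put $I=\{j:f_j\ne0\}$. The weight is everywhere nonpositive if and only if $\langle\nu_j,\xi\rangle\ge0$ for all $j\in I$ and $\langle\tau,\xi\rangle\le0$. The vector $\xi$ is an infinitesimal automorphism if and only if $\langle\nu_j,\xi\rangle=0$ for all $j\in I$; by (a), this also forces $\langle\tau,\xi\rangle=0$.

By duality of polyhedral cones, polystability says that $-\mathbf d$ lies in the relative interior of the cone generated by $-\tau$ and the $\nu_j$, $j\in I$. This is (b). ∎
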